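\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\SUSY}{\mathrm{SUSY}_1}
\newcommand{\isom}{\xrightarrow{\sim}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
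\begin{document}

\title[An explicit atlas for log twisted SUSY curves]
{An explicit atlas for the moduli of\\ log twisted $\mathcal{N}=1$ SUSY curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wakabayashi's theorem that stable log twisted
$\mathcal{N}=1$ SUSY curves of type $(g,r,\lambda)$ are classified by a
superproper and supersmooth Deligne--Mumford superstack with a log structure.
Over an affine chart of the stack of twisted spin curves, we cover the split
SUSY curve by two open sets and reglue them by an explicit product of
first-order automorphisms. One induction shows that the resulting family is an
\'etale atlas. The proof uses no obstruction theory, no Kodaira--Spencer map
and no representability criterion, and it works over any noetherian ring in
which $\lambda$ is invertible.
\end{abstract}

\maketitle
\tableofcontents

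\section*{Introduction}

\subsection*{0.1}
This paper gives \emph{a direct construction of the compactified moduli
superstack of pointed $\mathcal{N}=1$ SUSY curves introduced by
Y.~Wakabayashi} \cite{Wa}. We follow him in writing $\SUSY$ for
``$\mathcal{N}=1$ SUSY''. A $\SUSY$ curve is a curve of dimension $1|1$ with a
maximally non-integrable odd distribution. Over a base without odd functions it
amounts to a curve with a spin structure, and the moduli of these are well
understood. The problem is therefore to add the odd moduli to a known stack.

\subsection*{0.2}
For smooth complex curves this was done by LeBrun and Rothstein \cite{LR}; see
also \cite{CV} and, for Ramond punctures, \cite{BH}. Deligne \cite{De} proposed
a compactification with two kinds of nodes. It was constructed by Moosavian and
Zhou \cite{MZ} and by Felder, Kazhdan and Polishchuk \cite{FKP}. The proof in
\cite{FKP} combines the even moduli stack with the deformation theory of the
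nodes and with Hilbert superschemes. Ott \cite{Ot} recently gave another proof,
by verifying Artin's criteria. These works are in characteristic zero.

Wakabayashi's compactification is a different one. Its curves carry stack and
log structures at the nodes, and its even part is the stack of twisted spin
curves constructed by Chiodo \cite{Ch}, following Abramovich and Jarvis
\cite{AJ}. The proof in \cite{Wa} adapts the method of \cite{LR}. It
establishes Riemann--Roch for twisted curves, base change over superschemes and
the vanishing of obstructions. It then builds, order by order, families with
bijective Kodaira--Spencer map. Finally it thickens a groupoid presenting the
spin stack and checks that the new groupoid is \'etale and has the right
quotient.

\subsection*{0.3}
Fix a positive even integer $\lambda$ and a noetherian affine scheme $S_0$ on
which $\lambda$ is invertible. Fix integers $g,r\geq 0$ with $r$ even and
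$2g-2+r>0$, and put $n:=2g-2+\frac r2$. Let
\[
\fM:={}^{\S_1}\overline{\fM}{}^{\circledS\mathrm{log}}_{g,r,\lambda}
\]
be the category of stable log twisted $\SUSY$ curves of type $(g,r,\lambda)$,
fibered over fs log superschemes over $S_0$ (cf.\ Definition~\ref{def:susy}).
We prove the main theorem of \cite{Wa}.

\begin{thmA}
There is a log superstack which represents $\fM$. Its underlying superstack is
Deligne--Mumford, superproper over $S_0$, and supersmooth over $S_0$ of
relative superdimension $3g-3+r\,|\,2g-2+\frac r2$.
\end{thmA}

The condition that a marking be a copy of $\bA^{0|1}$ is understood locally on
the base, as it must be for $\fM$ to be a stack (cf.\ Remark~\ref{rem:local}).

\subsection*{0.4}
Let $U$ be a suitable affine \'etale cover of the spin stack, and $(C,L)$ the
spin curve over it. Cover $C$ by two open sets with affine coarse spaces. A
basis of $H^1(C,L^{-1})$ is represented by odd superconformal vector fields
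$G_1,\dots,G_n$ on the overlap. Over $U\times\bA^{0|n}$, with odd coordinates
$\tau_j$, we reglue the split $\SUSY$ curve by
\[
(1+\tau_1G_1)(1+\tau_2G_2)\cdots(1+\tau_nG_n).
\]
This defines the family to all orders at once. There is no cocycle condition to
check and there are no denominators. We then prove a unique lifting property
(Proposition~\ref{prop:key}) by induction on the powers of the ideal of odd
functions. The odd steps hold because the $G_j$ form a basis, and the even
steps because $U$ is \'etale over the spin stack. The lifting property computes
every base change of $U\times\bA^{0|n}\to\fM$, so the \'etale groupoid needs no
separate construction.

The ingredients have the following origins. The induction on the odd ideal and
the splitting in Lemma~\ref{lem:gray}\,(i) come from \cite{LR} and are used in
\cite{Wa}. The proof of Lemma~\ref{lem:gray}\,(ii), which replaces
superconformal coordinates, is an infinitesimal form of Gray's stability
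argument for contact structures \cite{Gr}. The correspondence with spin curves
is classical, and its log twisted form is in \cite[\S4]{Wa}.
Lemma~\ref{lem:mark} is also in \cite[\S3.3]{Wa}. Regluing by one factor
$1+\tau G$ for each odd parameter is how picture changing operators are
described in string theory; see \cite[(2.4), (2.5)]{WY}. Our contribution is to
use this gluing algebraically, across the boundary, so that the steps of
\cite{Wa} listed in \S0.2 become unnecessary. From \cite{Wa} we assume only
definitions. The one moduli-theoretic input is Theorem~\ref{thm:even} on
ordinary twisted curves, on which \cite{Wa} also rests.

\subsection*{0.5}
In \S1 we fix conventions and describe infinitesimal isomorphisms of log
superschemes. In \S2 we define the curves and show that they are locally rigid.
In \S3 we treat even bases and choose $U$. In \S4 we construct the family and
prove Theorem~A.

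\section{Log superschemes and superstacks}

This section recalls the language of \cite[\S\S1--2]{Wa} and draws one
consequence of the lifting property of log smooth morphisms \cite{KK}.

\subsection{Conventions}
As in \cite{Wa}, all schemes and superschemes are locally of finite type over
$S_0$. Subscripts $b$ and $f$ denote even and odd parts. A superscheme $S$ is a
scheme $S_b$ with a coherent superalgebra $\cO_S$ whose even part is
$\cO_{S_b}$. The odd part generates a locally nilpotent ideal $\cN_S$, which
defines a scheme $S_t$. Thus we have morphisms $S_t\to S\to S_b$. A log
structure on $S$ is a log structure $\cM_S$ on $S_b$. All log structures are fs
(fine and saturated). They are omitted from the notation, and closed
subsuperschemes of a base carry the induced ones.

The \emph{super\'etale} morphisms to $S$ are the base changes of the \'etale
morphisms to $S_b$.\footnote{In \cite{Wa} one asks that $Y\to S$ be flat, that
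$Y\times_SS_t$ be a scheme and that $Y_b\to S_b$ be unramified. Then
$Y\times_SS_t$ is \'etale over $S_t$, so it lifts to an \'etale $S_b$-scheme
$E$. The induced map $Y\to E\times_{S_b}S$ is an isomorphism modulo $\cN_S$,
hence an isomorphism by flatness. So the definitions agree.}
Hence $S$, $S_b$ and $S_t$ have the same \'etale site, and ``locally'' refers
to this site. Coverings of log superschemes are strict and super\'etale.

A superstack $Z$ restricts to a stack $Z_t$ on schemes. It is
\emph{Deligne--Mumford} if its diagonal is representable by superschemes, the
diagonal of $Z_t$ is separated and quasi-compact, and $Z$ has a super\'etale
cover by a superscheme. It is \emph{supersmooth} of relative superdimension
$m|n$ if this cover is locally super\'etale over $\bA^{m|n}_{S_0}$. It is
\emph{superproper} if $Z_t$ is proper over $S_0$. We view a Deligne--Mumford
log superstack $X$ as the stack $X_t$ with the sheaves $\cO_X$ and $\cM_X$ on
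its \'etale site.

\subsection{Log supersmooth liftings}
Let $X\to S$ be \emph{log supersmooth of dimension $1|1$}. This means that $X$
is locally of the form
\begin{equation}\label{eq:chart}
W\times_{S_b}\bA^{0|1}_S,
\end{equation}
where $W\to S_b$ is log smooth and integral of relative dimension $1$. In
particular $X$ is flat over $S$. The logarithmic superderivations of $X$ over
$S$, which we call vector fields, form a sheaf of Lie superalgebras $\cT_X$. It
commutes with base change. On \eqref{eq:chart} it has the basis
$\partial,\partial_\theta$, where $\partial$ is a local generator of the log
tangent bundle of $W/S_b$ and $\theta$ is the odd coordinate.

Let $K\subset\cO_S$ be a superideal of square zero. An even section $\xi$ of
$K\cT_X$ defines an automorphism $1+\xi$ of $(\cO_X,\cM_X)$ by
\[
a\mapsto a+\xi(a),\qquad m\mapsto m\cdot(1+\langle\xi,d\log m\rangle).
\]
We have $(1+\xi)(1+\xi')=1+\xi+\xi'$, and for every vector field $D$,
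\begin{equation}\label{eq:conj}
(1+\xi)D(1+\xi)^{-1}=D+[\xi,D].
\end{equation}

\begin{defi}
A \emph{small extension} $(S,I,J)$ is an affine log superscheme $S$ with
superideals $I\subset J$ such that $J$ is nilpotent, $\cN_S\subset J$ and
$JI=0$. We write $S'$ for the log superscheme defined by $I$ and $\bar S$ for
the log scheme defined by $J$. A bar denotes restriction to $\bar S$, and
$I\otimes-$ is taken over $\cO_{\bar S}$.
\end{defi}

For a small extension, flatness gives $I\cT_X=I\otimes\cT_{\bar X}$. An
$S$-automorphism which is the identity modulo $J$ acts trivially on this sheaf.
Therefore
\begin{equation}\label{eq:central}
\text{$1+\xi$ commutes with every such automorphism, for all
$\xi\in(I\otimes\cT_{\bar X})_b$.}
\end{equation}

\begin{lemma}\label{lem:lift}
Let $(S,I,J)$ be a small extension, and let $X$ and $Y$ be log supersmooth of
dimension $1|1$ over $S$. Every isomorphism $X_{S'}\isom Y_{S'}$ extends
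locally to an isomorphism over $S$. Two extensions differ by $1+\xi$ for a
unique $\xi\in(I\otimes\cT_{\bar X})_b$.
\end{lemma}

\begin{proof}
We may assume that $X$ is affine and that $Y$ is \eqref{eq:chart}. An
$S$-morphism $X\to Y$ is then a log morphism $X_b\to W$ over $S_b$ together
with an odd function on $X$. The first component extends by log smoothness, and
its extensions differ by log derivations with values in $(I\cO_X)_b$
\cite[Proposition~3.9]{KK}. The odd function extends, uniquely up to
$(I\cO_X)_f$. So the extensions form a torsor under
$(I\cO_X)_b\,\partial\oplus(I\cO_X)_f\,\partial_\theta=(I\otimes\cT_{\bar X})_b$.
Each extension is an isomorphism on $\cO$ by flatness. It is an isomorphism on
$\cM$ because $\cM/\cO^\times$ is unchanged by a strict nilpotent thickening.
\end{proof}

\section{Stable log twisted $\SUSY$ curves}

We now recall the objects of $\fM$ from \cite[\S3]{Wa}. The main point of this
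section is Lemma~\ref{lem:gray}, which treats ordinary points, markings and
nodes together.

\subsection{Pointed log twisted $(1|1)$-curves}
An $r$-pointed \emph{$\lambda$-stable twisted curve} of genus $g$ over a scheme
$T$ is a proper flat Deligne--Mumford stack $C\to T$ with disjoint sections
$\sigma_1,\dots,\sigma_r$ in the smooth locus, subject to three conditions
\cite{AV,Ch}. The pointed coarse space $|C|$ is a stable curve of genus $g$.
The map $C\to|C|$ is an isomorphism away from the nodes. At each node, $C$ has
the local form $[\{xy=t\}/\mu_\lambda]$, with weights $1$ and $-1$.

Give $\bA^2$ and $\bA^1$ their toric log structures and map $\bA^2\to\bA^1$ by
$xy$. A log curve over a log scheme $T$ is \emph{standard} if, locally on the
curve and on $T$, it is strict \'etale over $T\times_{\bA^1}\bA^2$ for some log
morphism $T\to\bA^1$. This is the local form of a nodal curve whose log
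structure is a base change of the canonical one. Such a curve is log smooth and
integral over $T$, and its smooth locus is strict over $T$.

\begin{defi}\label{def:curve}
A \emph{pointed log twisted $(1|1)$-curve of type $(g,r,\lambda)$} over a log
superscheme $S$ is a Deligne--Mumford log superstack $X\to S$ with closed
subsuperschemes $\Sigma_1,\dots,\Sigma_r$ such that:
\begin{itemize}
\item[(i)] $X$ is locally of the form \eqref{eq:chart}, with $W$ a standard log
curve over $S_b$;
\item[(ii)] each $\Sigma_i$ is isomorphic to $\bA^{0|1}_S$, locally on $S$;
\item[(iii)] $(X_t,(\Sigma_i)_t)$ is an $r$-pointed $\lambda$-stable twisted
curve of genus $g$ over $S_t$.
\end{itemize}
\end{defi}

\begin{lemma}\label{lem:mark}
Locally near a point of $\Sigma_i$, there is a super\'etale map
$(z,\theta)\colon X\to\bA^{1|1}_S$ such that $\Sigma_i$ is defined by $z=0$.
\end{lemma}

\begin{proof}
The point is smooth, so (i) gives a super\'etale map $(x,\theta)$ to
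$\bA^{1|1}_S$ on a chart around it. After localizing $S$ and the chart, we may
assume that $\Sigma_i$ meets the chart in $\bA^{0|1}_S$. Modulo $\cN_S$, the
function $\theta$ generates the odd part of $\cO_X$, hence that of its quotient
$\cO_{\Sigma_i}$. So $1,\theta$ is an $\cO_S$-basis of $\cO_{\Sigma_i}$. Write
$x|_{\Sigma_i}=a+\alpha\theta$ and put $z:=x-a-\alpha\theta$. The map
$(z,\theta)$ differs from $(x,\theta)$ by an automorphism of $\bA^{1|1}_S$. Now
$\Sigma_i$ is a section of the super\'etale map
$\theta\colon\{z=0\}\to\bA^{0|1}_S$, so it is open in $\{z=0\}$. Shrinking the
chart finishes the proof.
\end{proof}

Thus the $\Sigma_i$ are Cartier divisors. Let $X^\star$ be $X$ with their log
structures added to its own, that is, with a new generator mapping to $z$ along
each $\Sigma_i$. By Lemma~\ref{lem:mark}, $X^\star$ is again log supersmooth of
dimension $1|1$: near $\Sigma_i$ one takes $W$ \'etale over the $z$-line with
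its log structure at $0$. From now on $\cT$ means $\cT_{X^\star}$.

We have
\[
\cM_{X^\star}/\cO^\times=\cM_X/\cO^\times\oplus\textstyle\bigoplus_i\bN_{\Sigma_i}.
\]
The preimage of the first summand is $\cM_X$, and the lifts of the generator of
$\bN_{\Sigma_i}$ map bijectively to the even local equations of $\Sigma_i$. The
decomposition is unchanged by a strict nilpotent thickening of $S$. Hence
extending a local isomorphism of pointed curves over such a thickening is the
same as extending the induced isomorphism of the log superstacks $X^\star$.

\subsection{Superconformal structures}

\begin{defi}\label{def:susy}
A \emph{superconformal structure} is a subbundle $\cD\subset\cT$ of rank $0|1$
such that the bracket induces an isomorphism $\cD^{\otimes2}\isom\cT/\cD$. A
\emph{stable log twisted $\SUSY$ curve of type $(g,r,\lambda)$} is a curve as
in Definition~\ref{def:curve} with a superconformal structure. Such curves over
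$S$, with the $S$-isomorphisms preserving $\cD$ and each $\Sigma_i$, form
$\fM(S)$.
\end{defi}

Isomorphisms of twisted curves have no nontrivial $2$-automorphisms
\cite[Lemma~4.2.3]{AV}, so $\fM(S)$ is an ordinary groupoid. Twisted curves and
sheaves on their \'etale sites satisfy \'etale descent, and all our conditions
are local on $S$. Hence $\fM$ is a stack.

Let $\cA\subset\cT$ be the sheaf of \emph{superconformal vector fields}, that
is, of those $\xi$ with $[\xi,\cD]\subset\cD$. It is a sheaf of
$\cO_S$-modules, and superconformal vector fields remain so after base change.

\begin{lemma}\label{lem:gray}\leavevmode
\begin{itemize}
\item[(i)] We have $\cT=\cA\oplus\cD$. In particular
$\cA\cong\cT/\cD\cong\cD^{\otimes2}$.
\item[(ii)] Let $(S,I,J)$ be a small extension, let $X,Y\in\fM(S)$, and let
$\phi'\colon X_{S'}\isom Y_{S'}$ be an isomorphism in $\fM(S')$. The local
extensions of $\phi'$ preserving the markings and the superconformal structures
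form a torsor under
\[
\cA_I:=(I\otimes\bar\cA)_b,
\]
where $\bar\cA$ is the sheaf of superconformal vector fields of $\bar X$ and
$\xi$ acts by $1+\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the $\cO_S$-linear map
\[
\rho\colon\cT\to\sHom_{\cO_X}(\cD,\cT/\cD),\qquad
\rho(\xi)=[\xi,-]\bmod\cD.
\]
Its kernel is $\cA$. Its restriction to $\cD$ is bijective, by the definition
of a superconformal structure. This proves (i) and shows that $\rho$ is a split
surjection.

For (ii), extend $\phi'$ locally to $X^\star\isom Y^\star$ by
Lemma~\ref{lem:lift}. We obtain two subbundles $\cD_X$ and $\cD_Y$ of $\cT$
which agree modulo $I$. The projection $\cD_X\to\cT/\cD_Y$ is therefore an even
section $\delta$ of $I\otimes\sHom(\bar\cD,\bar\cT/\bar\cD)$, and it vanishes
exactly when $\cD_X=\cD_Y$. By \eqref{eq:conj}, moving $\cD_X$ by $1+\xi$
replaces $\delta$ with $\delta+(\mathrm{id}_I\otimes\bar\rho)(\xi)$. Since
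$\bar\rho$ is split surjective, $\mathrm{id}_I\otimes\bar\rho$ is surjective
with kernel $I\otimes\bar\cA$. So the even $\xi$ which make this section vanish
form a coset of $\cA_I$.
\end{proof}

\section{Superconformal structures and spin structures}

In this section every base is an ordinary log scheme. We identify the
restriction of $\fM$ to such bases and choose an affine cover of it.

\subsection{Twisted spin curves}
For a pointed twisted curve $C/T$ put $\omega:=\omega_{C/T}(\sum_i\sigma_i)$.
This is the pull-back of the relatively ample bundle
$\omega_{|C|/T}(\sum_i\sigma_i)$ \cite[\S2.5]{Ch}. If $C$ is a standard log
curve, then $\omega$ is its log cotangent bundle once the markings are added to
the log structure. A \emph{spin structure} is a line bundle $L$ on $C$ with an
isomorphism $L^2\cong\omega$. We use the following known results.

\begin{thm}[Olsson, Chiodo]\label{thm:even}
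Let $\fT$ be the stack over $S_0$ of $r$-pointed $\lambda$-stable twisted
curves of genus $g$.
\begin{itemize}
\item[(i)] $\fT$ is a smooth proper Deligne--Mumford stack of relative
dimension $3g-3+r$. The singular curves form a relative normal crossings
divisor in it.
\item[(ii)] With the log structure of this divisor, $\fT$ represents the
category of such curves over fs log schemes, equipped with a structure of
standard log curve.
\item[(iii)] The stack $\fS$ of curves in $\fT$ with a spin structure is
Deligne--Mumford, and is proper and \'etale over $\fT$.
\end{itemize}
\end{thm}

For the boundary and for (ii), see \cite[Theorem~1.9 and \S3]{Ol}, which
extends work of F.~Kato \cite{FK}. The statement is recalled in this form in
\cite[\S2.1]{CJRS}, with the markings added to the log structure of the curve.
For the remaining assertions see \cite[Corollary~4.2.8]{Ch}.

We give $\fS$ the log structure pulled back from $\fT$. Then $\fS$ is proper,
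smooth and log smooth over $S_0$, and the smooth curves are dense in it.

\subsection{The restriction of $\fM$ to log schemes}

\begin{prop}\label{prop:spin}
The restriction of $\fM$ to log schemes is represented by $\fS$. If $X$
corresponds to $(C,L)$, then $\cA_b\cong L^{-2}$ and $\cA_f\cong L^{-1}$. These
isomorphisms are linear over the base and commute with pull-back.
\end{prop}

\begin{proof}
Let $X$ be as in Definition~\ref{def:curve}, over a log scheme $T$. Condition
(i) says that $\cO_X=\cO_C\oplus L$, where $C=X_b=X_t$ is a standard log curve,
$L$ is a line bundle, and the product of two odd functions is zero. Condition
(ii) says that the even part of $\cO_{\Sigma_i}$ defines a section $\sigma_i$
and that the odd part is an invertible quotient of $\sigma_i^*L$. This quotient
is all of $\sigma_i^*L$, so $\Sigma_i$ is the preimage of $\sigma_i$ under
$X\to C$. By Theorem~\ref{thm:even}\,(ii), to give $(X,\Sigma_i)$ is thus to
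give a log morphism $T\to\fT$ and a line bundle $L$ on the corresponding curve.

An odd vector field consists of an $\cO_C$-linear map $L\to\cO_C$ and a log
derivation $\cO_C\to L$. Hence
\[
\cT_f=L^{-1}\oplus(L\otimes\omega^{-1}).
\]
Choose local generators $\theta$ of $L$ and $\partial$ of $\omega^{-1}$. An odd
field $a\partial_\theta+c\,\theta\partial$, with $a,c\in\cO_C$, generates a
subbundle of rank $0|1$ exactly when $a$ is a unit. So such a subbundle $\cD$
has a unique generator $D=\partial_\theta+c\,\theta\partial$. As
$\frac12[D,D]=c\,\partial$, it is superconformal exactly when $c$ is a unit.
Thus $\cD\mapsto\cD_f$ identifies superconformal structures with graphs of
isomorphisms $L^{-1}\isom L\otimes\omega^{-1}$, that is, with isomorphisms
$L^2\cong\omega$. All of this is compatible with isomorphisms and base change,
which proves the first assertion.

Finally $\cD\cong\cO_X\otimes_{\cO_C}L^{-1}$, with $L^{-1}$ odd. So
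Lemma~\ref{lem:gray}\,(i) gives
$\cA\cong\cO_X\otimes_{\cO_C}L^{-2}=L^{-2}\oplus L^{-1}$.
\end{proof}

\begin{rema}\label{rem:local}
The words ``locally on $S$'' in Definition~\ref{def:curve}\,(ii) do not appear
in \cite{Wa}, but they are needed for the assertion made there that $\fM$ is a
stack. Indeed, over a scheme $T$ the global condition says that $\sigma_i^*L$
is trivial. Tensoring $L$ with a nontrivial $2$-torsion line bundle on $T$
destroys this property, although the spin curve is unchanged locally on $T$.
Our $\fM$ is the stackification of the category defined by the global
condition, and the two coincide if $r=0$.
\end{rema}

\subsection{An affine cover of $\fS$}\label{sec:cover}
Let $U=\Spec B\to\fS$ be strict \'etale, with spin curve $(C,L)$. On a fiber of
$|C|$, some power of the ample bundle has two sections without a common zero.
High powers of them extend to a Zariski neighborhood in $U$, and by properness
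they still have no common zero over a smaller affine neighborhood. Their
non-vanishing loci are affine. After shrinking $U$, we may therefore write
\[
C=C_1\cup C_2,\qquad C_{12}:=C_1\cap C_2,
\]
where $C_1$, $C_2$ and $C_{12}$ are preimages of affine open subsets of $|C|$.

Since $C$ is tame, push-forward along $p\colon C\to|C|$ is exact on
quasi-coherent sheaves and preserves coherence \cite[Lemma~2.3.4]{AV}. Hence
quasi-coherent sheaves are acyclic on these three open sets, and their
cohomology on $C$ is computed by a two-term \v{C}ech complex. The same holds
after any affine base change.

\begin{lemma}\label{lem:coh}
Let $F$ be $L^{-1}$ or $L^{-2}$. For every $B$-module $M$,
\[
H^0(C,F\otimes_BM)=0,\qquad H^1(C,F\otimes_BM)=H^1(C,F)\otimes_BM.
\]
The $B$-module $H^1(C,L^{-1})$ is projective of rank $n$.
\end{lemma}

\begin{proof}
Exactness of $p_*$ gives $p_*(F\otimes_BM)=p_*F\otimes_BM$ and shows that the
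coherent sheaf $p_*F$ is $B$-flat. By the usual base change theorem
\cite[\S5]{Mu}, there is a complex $K^0\to K^1$ of finite projective
$B$-modules whose tensor product with any $M$ computes $H^*(C,F\otimes_BM)$.

On a geometric fiber, $L^{-2}$ is pulled back from the inverse of an ample
bundle on the reduced coarse curve, so it has no nonzero section. Neither has
$L^{-1}$, since a section would have square zero and the fiber is reduced. Thus
$K^0\to K^1$ is injective on all fibers. It is therefore split injective, which
proves everything except the value of the rank. The rank is locally constant,
so we may compute it on a smooth fiber. There $\deg L=g-1+\frac r2$, and the
classical Riemann--Roch theorem gives $h^1(L^{-1})=\deg L+g-1=n$.
\end{proof}

Shrinking $U$ again makes $H^1(C,L^{-1})$ free. Since $\fS$ is quasi-compact, a
finite disjoint union of such charts covers it. For the rest of the paper we
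fix:
\begin{itemize}
\item a strict \'etale surjection $U=\Spec B\to\fS$, with $C=C_1\cup C_2$ as
above;
\item the corresponding curve $X_U\in\fM(U)$;
\item odd superconformal vector fields
$G_1,\dots,G_n\in\Gamma(C_{12},\cA_f)=\Gamma(C_{12},L^{-1})$ whose classes form
a basis of $H^1(C,L^{-1})$.
\end{itemize}
We keep the names $C_1$, $C_2$, $C_{12}$ and $G_j$ after pull-back.

\section{Deformations of stable log twisted $\SUSY$ curves}

We first describe all deformations over a small extension by regluing. We then
write down the family over $U\times\bA^{0|n}$, prove its lifting property, and
deduce Theorem~A.

\subsection{Regluing}
Let $X\in\fM(S)$ be a curve which, modulo a nilpotent ideal $J\supset\cN_S$, is
a pull-back of $X_U$. Let $\gamma$ be an $S$-automorphism of
$X^\star|_{C_{12}}$ which preserves $\cD$ and is the identity modulo $J$. By
\S2.1 it preserves $\cM_X$ and the markings. Write $X[\gamma]$ for the result
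of gluing $X|_{C_1}$ to $X|_{C_2}$ by $\gamma$.

This is again an object of $\fM(S)$. Indeed, condition (i) of
Definition~\ref{def:curve} and the condition on $\cD$ are local on $X$, and
condition (iii) concerns only $X_t$, which is reglued by a nilpotent change.
(In all our uses, either $J=\cN_S$ and $X_t$ is unchanged, or $X_t$ is replaced
by another flat deformation of the same pointed twisted curve, and such a
deformation is again a $\lambda$-stable twisted curve \cite[\S4.1]{AV}.)
Condition (ii) holds because, locally on $S$, each marking lies in one of the
two pieces.

Let $(S,I,J)$ be a small extension, and let $X'\in\fM(S')$ restrict over
$\bar S$ to a pull-back of $X_U$, with twisted curve $\bar C$. An
\emph{extension} of $X'$ is a curve $X\in\fM(S)$ with an isomorphism
$X_{S'}\cong X'$. Let $\Def_S(X')$ be the set of isomorphism classes of
extensions. By Proposition~\ref{prop:spin},
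\begin{equation}\label{eq:AI}
\cA_I=(I_b\otimes_BL^{-2})\oplus(I_f\otimes_BL^{-1}).
\end{equation}

\begin{prop}\label{prop:def}
Extensions of $X'$ have no nontrivial automorphisms. If $\Def_S(X')$ is
nonempty, it is a torsor under $H^1(\bar C,\cA_I)$, where the class of
$\xi\in\Gamma(C_{12},\cA_I)$ acts by $X\mapsto X[1+\xi]$.
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:gray}\,(ii). The automorphism group of an extension $X$
is $H^0(\bar C,\cA_I)$, which vanishes by \eqref{eq:AI} and
Lemma~\ref{lem:coh}. Every $\cA_I$-torsor is trivial on $C_1$ and on $C_2$. So
any other extension is isomorphic to $X$ on both, and has the form $X[1+\xi]$.
The extensions $X[1+\xi]$ and $X[1+\xi']$ are isomorphic exactly when
$\xi-\xi'$ is a \v{C}ech coboundary.
\end{proof}

\subsection{A complete versal family}
Let $V:=U\times_{S_0}\bA^{0|n}_{S_0}$, with odd coordinates
$\tau_1,\dots,\tau_n$ and the log structure pulled back from $U$. The ideal
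$(\tau_j)$ has square zero. So $1+\tau_jG_j$ is an automorphism of
$(X_U\times_UV)^\star$ over $C_{12}$, and it preserves $\cD$ by
\eqref{eq:conj}. Define
\[
\gamma(\tau):=(1+\tau_1G_1)\cdots(1+\tau_nG_n),\qquad
\cX:=(X_U\times_UV)[\gamma(\tau)]\in\fM(V).
\]
A morphism $v\colon S\to V$ is a pair $(u,\tau)$, where $u\colon S_b\to U$ is a
log morphism and $\tau$ is an $n$-tuple of odd functions on $S$. With the
subscript $S$ denoting base change along $S\to S_b$, we have
\begin{equation}\label{eq:pull}
v^*\cX=(u^*X_U)_S[\gamma(\tau)].
\end{equation}

\begin{prop}\label{prop:key}
Let $S$ be a log superscheme and $X\in\fM(S)$. Every pair
\[
\bar v\colon S_t\to U,\qquad\bar\phi\colon\bar v^*X_U\isom X_{S_t}
\]
extends uniquely to a pair $v\colon S\to V$, $\phi\colon v^*\cX\isom X$.
\end{prop}

\begin{proof}
Unique local solutions glue, so we may assume that $S$ is affine. We extend the
pair successively modulo the powers of $\cN_S$. The module
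$\cN_S^k/\cN_S^{k+1}$ is generated over $\cO_{S_t}$ by products of $k$ odd
functions, so it is purely even or purely odd. It therefore suffices to extend
uniquely a pair $(v',\phi')$ given over $S'$, where $(S,I,\cN_S)$ is a small
extension and $I$ has a single parity.

The isomorphism $\phi'$ makes $X$ an extension of $v'^*\cX$, and extensions
have no nontrivial automorphisms. So we must show that the map
\begin{equation}\label{eq:bij}
\{v\colon S\to V\text{ extending }v'\}\longrightarrow\Def_S(v'^*\cX),\qquad
v\mapsto v^*\cX,
\end{equation}
is bijective. Write $v'=(u',\tau')$. The source is nonempty, because $S$ is
affine and $U$ is log smooth over $S_0$. Hence the target is a torsor under
$H:=H^1(\bar C,\cA_I)$.

\smallskip
\emph{Suppose that $I$ is odd.} Then $S_b=S'_b$, so $u=u'$. If $\tau$ is one
lift of $\tau'$, all lifts are the $\tau+\epsilon$ with
$\epsilon\in I^{\oplus n}$. From $\tau_j\epsilon_j=0$ and \eqref{eq:central} we
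get
\[
\gamma(\tau+\epsilon)=\gamma(\tau)\Bigl(1+\sum_j\epsilon_jG_j\Bigr).
\]
So replacing $\tau$ by $\tau+\epsilon$ translates $v^*\cX$ by the class of
$\sum_j\epsilon_jG_j$. By \eqref{eq:AI} and Lemma~\ref{lem:coh}, we have
$H=I\otimes_BH^1(C,L^{-1})$. Since the $G_j$ give a basis of $H^1(C,L^{-1})$,
the map \eqref{eq:bij} is bijective.

\smallskip
\emph{Suppose that $I$ is even.} Then $\tau'$ has a unique lift $\tau$, and it
remains to choose $u\colon S_b\to U$ extending $u'$. The triple
$(S_b,I,(\cN_S)_b)$ is a small extension of ordinary log schemes. On log
schemes $\fM$ is $\fS$, and $U\to\fS$ is strict \'etale. By the infinitesimal
lifting property of \'etale morphisms, $u\mapsto u^*X_U$ is a bijection from
the set of extensions of $u'$ onto $\Def_{S_b}(u'^*X_U)$. By
Proposition~\ref{prop:def}, this set is a torsor under the same group $H$.

Since $\tau_jI=0$, the field $\tau_jG_j$ depends only on $G_j$ modulo $I$,
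hence only on $u'$. So $\gamma(\tau)$ is defined on $Y_S|_{C_{12}}$ for every
extension $Y$ of $u'^*X_U$, compatibly with local isomorphisms of extensions.
By \eqref{eq:pull}, the map \eqref{eq:bij} becomes
\[
\Def_{S_b}(u'^*X_U)\longrightarrow\Def_S(v'^*\cX),\qquad
Y\mapsto Y_S[\gamma(\tau)].
\]
By \eqref{eq:central}, regluing by $\gamma(\tau)$ commutes with regluing by
$1+\xi$ for $\xi\in\Gamma(C_{12},\cA_I)$. So this is an equivariant map of
$H$-torsors, and it is bijective.
\end{proof}

\subsection{The proof of Theorem A}
The curve $\cX$ defines a morphism $V\to\fM$. We compute its base change along
an arbitrary morphism $S\to\fM$ from a log superscheme. The diagonal of $\fS$
is finite, so $S_t\times_{\fS}U$ is a scheme. It is strict \'etale and
surjective over $S_t$, so it is the reduction $E_t$ of a unique strict
super\'etale cover $E\to S$. For every log superscheme $T$ over $S$,
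restriction to $T_t$ gives bijections
\[
\operatorname{Hom}_S(T,E)\isom\operatorname{Hom}_{S_t}(T_t,E_t)
\xleftarrow{\ \sim\ }\operatorname{Hom}_S(T,S\times_{\fM}V).
\]
The first is bijective because $E\to S$ is strict super\'etale, and the second
by Propositions~\ref{prop:spin} and~\ref{prop:key}. Hence $S\times_{\fM}V=E$.
Thus $V\to\fM$ is representable, strict, super\'etale and surjective.

In particular $R:=V\times_{\fM}V$ is a log superscheme with
$R_t=U\times_{\fS}U$, and both projections $R\to V$ are strict super\'etale.
Since $\fM$ is a stack, it is the quotient of the groupoid
$R\rightrightarrows V$. By strictness, the underlying superschemes also form a
groupoid. Let $Z$ be its quotient superstack. Again by strictness, the log
structure of $V$ descends to $Z$. The resulting log superstack is covered by
$V$ with the same groupoid $R\rightrightarrows V$, so it represents $\fM$.

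It remains to check the properties of $Z$. We have
$Z_t=[R_t\rightrightarrows U]=\fS$. So $Z$ is superproper and the diagonal of
$Z_t$ is finite. The scheme $R_t$ is finite over $U\times_{S_0}U$, hence
affine, and so is its nilpotent thickening $R$. Any base change of the diagonal
of $Z$ to a superscheme is locally a base change of the affine morphism
$R\to V\times_{S_0}V$. It is therefore a superscheme, by \'etale descent of
quasi-coherent superalgebras. The morphism $V\to Z$ is super\'etale and
surjective, because locally on the target it is a base change of $R\to V$.
Hence $Z$ is Deligne--Mumford. Finally, $V=U\times\bA^{0|n}$ and $U$ is smooth
over $S_0$ of relative dimension $3g-3+r$. So $Z$ is supersmooth of relative
superdimension $3g-3+r\,|\,2g-2+\frac r2$. \qed

\begin{thebibliography}{CJRS}

\bibitem[AJ]{AJ} D.~Abramovich and T.~J.~Jarvis, \emph{Moduli of twisted spin
curves}, Proc. Amer. Math. Soc. \textbf{131} (2003), 685--699.

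\bibitem[AV]{AV} D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of
stable maps}, J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

\bibitem[BH]{BH} U.~Bruzzo and D.~Hern\'andez Ruip\'erez, \emph{The supermoduli
of SUSY curves with Ramond punctures}, arXiv:1910.12236.

\bibitem[CJRS]{CJRS} Q.~Chen, F.~Janda, Y.~Ruan and A.~Sauvaget, \emph{Towards
logarithmic GLSM: the $r$-spin case}, arXiv:1805.02304.

\bibitem[Ch]{Ch} A.~Chiodo, \emph{Stable twisted curves and their $r$-spin
structures}, Ann. Inst. Fourier \textbf{58} (2008), 1635--1689. Numbering as in
arXiv:math/0603687.

\bibitem[CV]{CV} G.~Codogni and F.~Viviani, \emph{Moduli and periods of
supersymmetric curves}, arXiv:1706.04910.

\bibitem[De]{De} P.~Deligne, letter to Yu.~I.~Manin, 1987.

\bibitem[FKP]{FKP} G.~Felder, D.~Kazhdan and A.~Polishchuk, \emph{The moduli
space of stable supercurves and its canonical line bundle}, arXiv:2006.13271.

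\bibitem[Gr]{Gr} J.~W.~Gray, \emph{Some global properties of contact
structures}, Ann. of Math. \textbf{69} (1959), 421--450.

\bibitem[FK]{FK} F.~Kato, \emph{Log smooth deformation and moduli of log smooth
curves}, Internat. J. Math. \textbf{11} (2000), 215--232.

\bibitem[KK]{KK} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie},
in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press,
1989, 191--224.

\bibitem[LR]{LR} C.~LeBrun and M.~Rothstein, \emph{Moduli of super Riemann
surfaces}, Comm. Math. Phys. \textbf{117} (1988), 159--176.

\bibitem[MZ]{MZ} S.~F.~Moosavian and Y.~Zhou, \emph{On the existence of
heterotic-string and type-II-superstring field theory vertices},
arXiv:1911.04343.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Abelian varieties}, Oxford Univ. Press,
1970.

\bibitem[Ol]{Ol} M.~C.~Olsson, \emph{(Log) twisted curves}, Compositio Math.
\textbf{143} (2007), 476--494.

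\bibitem[Ot]{Ot} N.~Ott, \emph{Algebraicity of supermoduli of curves via
Artin's criteria}, arXiv:2603.16254.

\bibitem[Wa]{Wa} Y.~Wakabayashi, \emph{Moduli of log twisted $\mathcal{N}=1$
SUSY curves}, arXiv:1602.07059.

\bibitem[WY]{WY} C.~Wang and X.~Yin, \emph{On the equivalence between SRS and
PCO formulations of superstring perturbation theory}, arXiv:2205.01106.

\end{thebibliography}

\end{document}
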